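# A six-term identity and the greatest prime factor of $(ab+1)(ac+1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Corvaja and Zannier that, for integers $a>b>c>0$, the greatest prime factor of $(ab+1)(ac+1)$ tends to infinity with $a$. It comes from a single identity with six terms, no proper subsum of which can vanish. The only result assumed is the Subspace Theorem, in at most five variables.

&nbsp;

Győry, Sárközy and Stewart [GSS] conjectured that only finitely many triples of distinct positive integers can make $(ab+1)(ac+1)(bc+1)$ a product of primes from a given finite set. After partial results in [GS], [ST] and [B], Corvaja and Zannier [CZ1] proved this, and showed that the factor $bc+1$ may be dropped when $a$ is the largest of the three. Their method, which goes back to [BCZ], also underlies the independent work of Hernández and Luca [HL], the quantitative version [BL] and the general gcd estimates of [CZ2].

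Put $u=ab+1$ and $v=ac+1$. The proof in [CZ1] approximates $(u-1)/(v-1)$ and $(u^2-1)/(v-1)$ by truncated geometric series. The Subspace Theorem in $17$ variables then places infinitely many points $(u,v)$ on a curve. Liardet's theorem replaces the curve by a translate of a subtorus, and a further argument excludes these translates.

In this note we start instead from $v^2(u^2-1)-u^2(v^2-1)=u^2-v^2$. On division by $a$ this becomes
$$
cu^2v+cu^2+(b-c)u+(b-c)v-bv^2=buv^2. \tag{1}
$$
The largest term exceeds $a^3b^2c^2$, while the six coefficients of the monomials in $u,v$ have a product of absolute value $b^2c^2(b-c)^2<a^2b^2c^2$. By a classical inequality of Evertse [E], such a gap forces a subsum to vanish once $a$ is large, and a comparison of sizes shows that none does. Thus we need no series and have no exceptional curves to examine. We include the short deduction of Evertse's inequality from the Subspace Theorem, so that the whole argument is on view.

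The statement is that of [CZ1]. Taking for $S$ the primes below an arbitrary bound gives the assertion in the abstract.

**Theorem.** *For any finite set $S$ of primes, only finitely many triples of integers $a>b>c>0$ are such that every prime dividing $(ab+1)(ac+1)$ belongs to $S$.*

Like the original proof, ours is ineffective: it yields no computable bound for $a$.

*Acknowledgement.* The Lemma below is the rational case of [E, Thm. 2], and the induction proving it is Evertse's as well. The idea of playing the common divisor $a$ of $u-1$ and $v-1$ against the Subspace Theorem is from [BCZ] and [CZ1]. Evertse's work also enters [CZ2, Prop. 1], but the gcd estimate there is proved separately, by the method of [CZ1]. Our contribution is the reduction of the Theorem to the Lemma through (1), which we have not seen elsewhere.

&nbsp;

*Proof of theorem.* Adjoin $\infty$ to $S$, and let $|\cdot|_w$, for $w\in S$, be the usual absolute values on $\mathbf Q$, with $|p|_p=1/p$. For $\mathbf x\in\mathbf Z^n$ write $\|\mathbf x\|_w=\max_i|x_i|_w$ and $\|\mathbf x\|=\|\mathbf x\|_\infty$. For a nonzero integer $m$ put
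$$
N(m)=\prod_{w\in S}|m|_w .
$$
This is what remains of $|m|$ when the primes of $S$ are removed. So $N$ is multiplicative, $1\le N(m)\le|m|$, and $N(m)=1$ when $m$ is an $S$-unit.

We use Schmidt's theorem in the following form, due to Schlickewei (see [S] or [BG, Ch. 7]).

**Subspace Theorem.** *Let $n\ge2$ and $\epsilon>0$. For each $w\in S$ let $L_{1w},\dots,L_{nw}$ be a basis of the space of linear forms on $\mathbf Q^n$. Then there are finitely many hyperplanes of $\mathbf Q^n$, through the origin, outside which every $\mathbf x\in\mathbf Z^n$ satisfies*
$$
\prod_{w\in S}\prod_{i=1}^n|L_{iw}(\mathbf x)|_w\ge\|\mathbf x\|^{-\epsilon}.
$$

**Lemma** (Evertse). *Let $n\ge1$, $\epsilon>0$ and $T\subset S$. Let $\mathbf x\in\mathbf Z^n$, and suppose that no nonempty subsum of $s=x_1+\dots+x_n$ vanishes, the full sum included. Then*
$$
\prod_{i=1}^nN(x_i)\prod_{w\in T}|s|_w\ \gg\ \|\mathbf x\|^{-\epsilon}\prod_{w\in T}\|\mathbf x\|_w, \tag{2}
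$$
*with an implied constant depending only on $S,n,\epsilon$.*

*Proof of lemma.* We use induction on $n$. The case $n=1$ follows from $N(x_1)\ge1$.

Let $n>1$. At each $w\in S$ take the forms $X_1,\dots,X_n$, except that for $w\in T$ we replace one $X_i$ with $|x_i|_w=\|\mathbf x\|_w$ by $X_1+\dots+X_n$. Only finitely many systems of forms arise as $\mathbf x$ varies, and the double product in the Subspace Theorem equals
$$
\prod_{i=1}^n N(x_i)\prod_{w\in T}\frac{|s|_w}{\|\mathbf x\|_w}.
$$
Hence (2) holds outside finitely many hyperplanes, and we may suppose that $\mathbf x$ lies in a fixed one.

Use the equation of this hyperplane to eliminate one variable from $s$, and then delete a maximal vanishing subsum. Since $s\neq0$, we obtain
$$
s=\sum_{i\in I}\beta_ix_i,
$$
where $I$ is a nonempty proper subset of $\{1,\dots,n\}$, no nonempty subsum vanishes, and the $\beta_i$ are nonzero rationals from a finite set independent of $\mathbf x$. Put $\mathbf y=(x_i)_{i\in I}$ and $\mathbf z=(x_i)_{i\notin I}$. Apply the inductive hypothesis to the numbers $\beta_ix_i$, multiplied by a common denominator of the $\beta_i$. These fixed factors affect only the constant, so
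$$
\prod_{i\in I}N(x_i)\prod_{w\in T}|s|_w\ \gg\ \|\mathbf x\|^{-\epsilon/2}\prod_{w\in T}\|\mathbf y\|_w. \tag{3}
$$

Let $T'$ be the set of $w\in T$ with $\|\mathbf y\|_w<\|\mathbf x\|_w$. For such $w$ we have $\|\mathbf z\|_w=\|\mathbf x\|_w$. The sum $t$ of the coordinates of $\mathbf z$ is nonzero and equals $\sum_{i\in I}(\beta_i-1)x_i$, so $|t|_w\ll\|\mathbf y\|_w$. The inductive hypothesis for $\mathbf z$ and $T'$ therefore gives
$$
\prod_{i\notin I}N(x_i)\ \gg\ \|\mathbf x\|^{-\epsilon/2}\prod_{w\in T'}\frac{\|\mathbf z\|_w}{|t|_w}\ \gg\ \|\mathbf x\|^{-\epsilon/2}\prod_{w\in T}\frac{\|\mathbf x\|_w}{\|\mathbf y\|_w}, \tag{4}
$$
the last factors being $1$ for $w\in T\setminus T'$. The product of (3) and (4) is (2). ///

&nbsp;

Now let $a>b>c>0$ be such that $u=ab+1$ and $v=ac+1$ are $S$-units. We shall apply the Lemma, with $T=S$, to
$$
\mathbf x=\bigl(cu^2v,\ \ cu^2,\ \ (b-c)u,\ \ (b-c)v,\ \ -bv^2\bigr).
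$$
By (1), the coordinates have sum $s=buv^2$.

We have $u\le a^2<v(v-1)$, so $u+v<v^2$. Also $cu^2-bv^2=(b-c)(a^2bc-1)>0$. Hence
$$
(b-c)u+(b-c)v<bv^2<cu^2<cu^2v. \tag{5}
$$
A vanishing subsum would have to contain the only negative term, $-bv^2$. By (5), a subsum containing this term is positive if it includes one of the first two coordinates, and negative otherwise. So the Lemma applies.

Since $N(u)=N(v)=1$, the left side of (2) is
$$
N(b)^2N(c)^2N(b-c)^2\le b^2c^2N(b-c)^2. \tag{6}
$$
As for the right side, (5) gives $\|\mathbf x\|=cu^2v>a^3b^2c^2$. At a prime $p\in S$, the equality $bv-cu=b-c$ gives
$$
\|\mathbf x\|_p\ge\max\bigl(|bv^2|_p,|cu^2|_p\bigr)\ge\max\bigl(|bv|_p,|cu|_p\bigr)^2\ge|b-c|_p^2 .
$$
Consequently
$$
\prod_{w\in S}\|\mathbf x\|_w>a^3b^2c^2\,\frac{N(b-c)^2}{(b-c)^2}. \tag{7}
$$
Inserting (6) and (7) in (2) and cancelling $b^2c^2N(b-c)^2$, we find
$$
a^3\ll(b-c)^2\,\|\mathbf x\|^{\epsilon}. \tag{8}
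$$
But $b-c<a$ and $\|\mathbf x\|=cu^2v<a^7$. With $\epsilon=1/14$ we get $a^3\ll a^{5/2}$. So $a$ is bounded in terms of $S$, and the theorem follows. ///

&nbsp;

**Remark 1.** The Lemma applied to the three-term identity $cu+(b-c)=bv$ gives only $a^{1-\epsilon}\ll b-c$, which just fails to contradict $b<a$. Identity (1) is the next member of the same family. The six monomials
$$
1,\quad u^{-1},\quad u^{-2},\quad u^{-1}v^{-1},\quad v^{-2},\quad v^{-1}
$$
go once around a triangle in the lattice of exponents. Each of the six cyclic differences is, up to sign, a monomial times $ab$, $ac$ or $a(b-c)$. Their sum is zero, and multiplying it by $u^2v^2/a$ gives (1). The smaller triangle $1,u^{-1},v^{-1}$ produces the three-term identity in the same way.

**Remark 2.** In deriving (8), the hypothesis $a>b$ served only for the first inequality in (5), and $u\ne v^2$ is an adequate substitute. Indeed, the other inequalities in (5) persist, as does $\|\mathbf x\|=cu^2v$. A vanishing subsum would thus mean that $bv^2$ equals $(b-c)v$, $(b-c)u$ or $(b-c)(u+v)$. The first is too small. The second gives $(u-1)v^2=(u-v)u$, so that $u-1$ divides the smaller positive integer $u-v$. The third is equivalent to $u=v^2$.

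Taking $a=\gcd(u-1,v-1)$ and noting that $\|\mathbf x\|<u^4$, we obtain the following from (8). *For integer $S$-units $u>v>1$ with $u\ne v^2$,*
$$
\gcd(u-1,v-1)\ll_{S,\epsilon}(u-v)^{2/5}u^{\epsilon}.
$$
For multiplicatively independent $u,v$ this is weaker than the known bound $u^\epsilon$ (see [CZ2]), but it is more than the Theorem requires.

&nbsp;
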